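# Double-lattice packings: local optimality, global optimality, and counterexamples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kallus and Kusner proved that an isolated local optimum among the double-lattice packings of a convex polygon is locally optimal among all packings, apart from two exceptional types. We remove the first exception and show by example that the second cannot be removed. We prove a version that needs neither isolation nor a polygonal body. We also prove global optimality for an open set of convex $n$-gons, for every $n\ge5$. No computer calculation is used.

## 1. Introduction

A *packing* of a planar convex body $K$ is a set of isometries $\xi$ for which the bodies $\xi K$ have disjoint interiors. Let $\delta(K)$ be the supremum of the upper densities of packings, and let $|K|$ be the area of $K$.

A *double lattice* is the group $\Gamma$ generated by the half-turns $r_p(x)=2p-x$ about the points of a translate $P$ of a lattice $L$. These points are its *centres*. Let $\delta_{DL}(K)$ be the greatest density of a double-lattice packing. Such a packing is *locally densest* if no nearby double-lattice packing is denser. It is also *isolated* if all other nearby ones are less dense.

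Following [4], $\Gamma$ is *strongly extreme* if there are $R,\varepsilon>0$ such that no packing $\{\xi_g\}_{g\in\Gamma}$ satisfying
$$\|\xi_g^{-1}\xi_{gh}-h\|<\varepsilon\qquad(g,h\in\Gamma,\ |h(0)|\le R)\tag{1}$$
has greater upper density. Here isometries are regarded as $3\times3$ matrices. (In [4], $\Gamma$ is also required to be saturated; see the end of §5.)

### Previous results

Kuperberg and Kuperberg [5] and Mount [6] showed that $\delta_{DL}(K)=|K|/(2\Delta(K))$. Here $\Delta(K)$ is the least area of an inscribed parallelogram with a side half as long as the longest parallel chord of $K$.

Kallus and Kusner [4] proved that an isolated locally densest double-lattice packing of a convex polygon is strongly extreme, unless it is of one of two exceptional types. They left both types undecided. In *type II*, one end of a half-length side is a vertex of $K$. The other end lies in the interior of the same edge as an endpoint of a longest parallel chord.

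The equality $\delta=\delta_{DL}$ is expected for a wide class of bodies [1]. It follows from Fejes Tóth's hexagon bound [2] when a smallest circumscribed hexagon tiles by a double lattice, as it does for centrally symmetric bodies. Beyond that bound, the only case I know is the regular pentagon, settled with computer assistance by Hales and Kusner [3].

### New results

**Theorem 1 (local optimality).** Let $\Gamma$ be a locally densest double-lattice packing, not necessarily isolated, of any convex body $K$. Suppose that

- **(F)** every centre on $\partial K$ lies in the relative interior of a segment of $\partial K$;
- **(U)** any two touching translates in the packing have a unique separating line.

Then $\Gamma$ is strongly extreme.

**Corollary.** An isolated locally densest double-lattice packing of a convex polygon is strongly extreme unless it is of type II.

Call a convex body $K$ an *$\eta$-deformation* of a polygon $H$ if it is within Hausdorff distance $\eta$ of $H$ and, for each side of $H$, $\partial K$ contains a segment whose endpoints are within $\eta$ of those of that side. Thus the vertices may be moved independently, and the corners may be cut or rounded in any way.

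**Theorem 2 (global optimality).** Consider the following three families:

- convex quadrilaterals;
- convex pentagons with two parallel sides;
- convex hexagons with two opposite sides parallel and equal.

For almost every $H$ in each family there is $\eta>0$ such that every $\eta$-deformation $K$ of $H$ satisfies
$$\delta(K)=\delta_{DL}(K)=\frac{|K|}{2\Delta(K)}.$$
In particular, this holds on a nonempty open set of convex $n$-gons for every $n\ge5$.

"Almost every" is made explicit in §3. The constant $\eta$ comes from compactness and is not explicit. For pentagons and hexagons the hexagon bound is only $\delta\le1$, while almost none of them tile.

**Theorem 3 (counterexamples).** There is a convex decagon whose densest double-lattice packing is unique and is not strongly extreme. Arbitrarily close to it there are denser periodic packings with four bodies per period. There is also a convex body with $C^\infty$ boundary of positive curvature with the same properties.

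So the type II exception is necessary, and (F) cannot simply be dropped from Theorem 1.

The four-body cell and the cancellation of terms across its sides come from [4]. The concavity argument for half-length chords in §4 goes back to [5]. The treatment of defects in §6 is in the spirit of the Peierls argument of statistical mechanics.

## 2. Contacts and multipliers

Write $R_\theta$ for rotation about the origin, $J=R_{\pi/2}$, and $\|\cdot\|_K$ for the norm with unit ball $K-K$. The translations in $\Gamma$ form the lattice $2L$. The *mean area* per body is $\mu=2\det L$.

The group $\Gamma$ packs $K$ exactly when $P\cap\operatorname{int}K=\emptyset$ and $\|2v\|_K\ge1$ for all nonzero $v\in L$. Its contacts are
$$X=P\cap K,\qquad V=\{v\in L:\|2v\|_K=1\}.$$
For nearby double lattices and nearby bodies, only the conditions corresponding to $X$ and $V$ need to be checked.

For primitive $u\in L$, call the lines $p+\mathbb Ru$, $p\in P$, *rows*. Call $\Gamma$ *layered* if, for some such $u$, we have $V\subset\{\pm u\}$ and $X$ lies in two adjacent rows.

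**Lemma 1.** A double-lattice packing that is not a tiling is layered.

*Proof.* Suppose $u\in V$; then $u$ is primitive. Let $h$ be the row spacing and $w$ the width of $K$ perpendicular to $u$. Since $K$ has a chord $2u$,
$$|u|w\le|K|<\mu=2|u|h.$$
So $w<2h$, which gives both assertions.

Suppose $V=\emptyset$. No two points of $X$ are congruent modulo $2L$. So $X$ has at most four points and, by convexity of $K$, no three are collinear. Since $X\subset\partial K$, any three span a triangle containing no other point of $P$. Hence $X$ lies among the vertices of a fundamental parallelogram. ∎

For the rest of this section, $\Gamma$ is layered and locally densest. Choose centres $a,b$ in the two rows, called upper and lower. Nearby double lattices are parametrized by $z=(a,b,u)\in\mathbb R^6$, and their mean area is
$$F(z)=2Ju\cdot(a-b)>0.$$
Let $z^*$ be the parameter of $\Gamma$.

**The rows.** Call a row *crossing* if it meets $\operatorname{int}K$, and *supporting* if it meets only $\partial K$. Choose any outer unit normal at each point of $X$, perpendicular to $u$ if the row is supporting.

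A small translation of the upper row preserves the packing if it has nonnegative product with the normals in that row. By Farkas' lemma, $Ju$ is a nonnegative combination of these normals. The same holds for $-Ju$ and the lower row. So each row contains a contact. A crossing row contains at most two, and their normals are not perpendicular to $u$. It therefore contains exactly two, with independent normals and positive coefficients.

**Stretching.** Replace $u$ by $(1+s)u$. We can move $a$ and $b$ affinely in $s$ so that every contact centre stays on its support line. For a crossing row this means solving two independent linear equations. For a supporting row no motion is needed.

Along this path, $F=\mu(1+s)(1+ks)$ for some $k$, and small $s\ge0$ gives packings. Local optimality excludes $k<-1$. It also excludes $k=-1$, for which $F=\mu(1-s^2)$. Hence $dF/ds>0$ at $s=0$. Negative $s$ must then be forbidden, so $V=\{\pm u\}$.

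**Multipliers.** Assume now that (F) holds or that both rows are crossing. Then each row has at most two contacts: under (F), three would give a chord longer than $2|u|$. Put
$$p_1(z)=a,\quad p_2(z)=a-u,\quad p_3(z)=b-u,\quad p_4(z)=b,$$
and $p_i=p_i(z^*)$. Choose $a,b$ so that $X=\{p_i:i\in I\}$ for some $I\subset\{1,2,3,4\}$. With $n_i$ the chosen normals, set
$$f_i(z)=n_i\cdot(p_i(z)-p_i)\quad(i\in I),\qquad f_0(z)=\|2u\|_K-1.$$

Let $m$ be a subgradient of $f_0$ in $u$ at $z^*$, so that $m\cdot u=1$. Such vectors are the normals of the lines separating $K$ and $K+2u$. Thus (U) says that $m$ is unique.

Since the $f_i$ are convex, the linearized constraints imply $f_i\ge0$. Farkas' lemma gives $\nabla F=\sum\lambda_i\nabla f_i$ at $z^*$, with $\lambda_i\ge0$. Setting $\lambda_in_i=0$ for absent contacts, this reads
$$\begin{aligned}
2Ju&=\lambda_1n_1+\lambda_2n_2,\\
-2Ju&=\lambda_3n_3+\lambda_4n_4,\\
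\lambda_0m&=\lambda_2n_2+\lambda_3n_3-2J(a-b).
\end{aligned}\tag{2}$$
Differentiating along the stretching path gives $\lambda_0=dF/ds>0$.

**Lemma 2.** Under (F) and (U), $|I|\ge3$, and (2) has a solution with $\lambda_i>0$ for all $i\in I\cup\{0\}$.

*Proof.* This is already proved if both rows are crossing. Suppose the upper row is supporting. Replacing $a$ by $a\pm tu$, for small $t>0$, gives packings with the same density and normals. These are again locally densest, so they have multipliers $\lambda^\pm$. The average of $\lambda^+$ and $\lambda^-$ solves (2).

Put $d_i=\lambda_i^+-\lambda_i^-$. Then
$$d_0m=d_2n_2+d_3n_3-4tJu.$$
In a crossing row $d_i=0$, and in a supporting row $n_i\perp u$. Taking the product with $u$ gives $d_0=0$. Hence $d_2\neq0$ or $d_3\ne0$.

The row in question is supporting, so its two multipliers have fixed sum $2|u|$. Both therefore differ between $\lambda^+$ and $\lambda^-$. So both contacts are present, and both averaged multipliers are positive. This gives $|I|\ge3$.

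The multipliers in the other row are positive unless it too is supporting with two contacts. In that case $n_1=n_2=-n_3=-n_4$. Adding a small multiple of $(1,-1,-1,1)$, of suitable sign, to $(\lambda_1,\dots,\lambda_4)$ preserves (2) and makes all four positive. ∎

**Proof of the Corollary from Theorem 1.** Tilings are trivially strongly extreme, so we may assume that $\Gamma$ is layered. A supporting row could slide, so isolation forces both rows to be crossing. The normals then determine $\lambda_1,\dots,\lambda_4$. Equation (2) holds for every subgradient $m$, with $\lambda_0>0$ and $m\cdot u=1$. Hence $m$ is unique, and (U) holds.

If (F) fails, we may assume by symmetry that $p_1$ is a vertex. Fix $n_2,n_3,n_4$. Two different choices of $n_1$ give different values of $\lambda_2$, so (2) forces $n_2\parallel m$. This holds for every choice of $n_2$. Therefore $p_2$ is interior to an edge $E$ perpendicular to $m$.

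Let $E'$ be the opposite face of $K$. By (U), one of $\pm2u$ lies in the relative interior of the edge $E-E'$ of $K-K$. So a longest chord parallel to $u$ has an endpoint interior to $E$. This is type II. ∎

## 3. Generic tiles

It is classical that each polygon $H$ in Theorem 2 tiles under a double lattice $\Gamma$. This group is generated by the half-turns about the midpoints of the sides, omitting the distinguished parallel pair in the pentagon and hexagon.

Use the same letter for a vertex and its angle. Call $H$ *generic* in the following cases, where independence is over $\mathbb Q$.

- **Quadrilateral $ABCD$:** $A,B,C,\pi$ are independent, and the side lengths are distinct.
- **Pentagon $ABCDE$ with $EA\parallel BC$:** $A,C,D,\pi$ are independent, and so are the five side lengths.
- **Hexagon $ABCA'B'C'$ with $CA'$ and $C'A$ parallel and equal:** $A,B,A',B',\pi$ are independent, and no other pair of sides has equal length.

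Each family is generic outside countably many proper analytic subsets.

**Lemma 3.** If $H$ is generic, then $\Gamma$ is the only tiling by congruent copies of $H$ that contains the identity.

*Proof.* Since $H$ has no symmetry, tiles determine their isometries. It suffices to show that every tile has its neighbours under the generating half-turns.

For the quadrilateral, the angles at any vertex of a tiling must be $\{A,B,C,D\}$. For the hexagon they must be $\{A,B,C\}$ or $\{A',B',C'\}$. So the tiling is edge-to-edge. A side of unrepeated length meets a copy of itself. Its ends are exchanged, because no angle is repeated at a vertex. This is the required half-turn.

For the pentagon, $A+B=\pi$, and the possible vertex figures are
$$\{C,D,E\},\qquad\{A,B,\pi\},\qquad\{A,A,B,B\}.$$
Suppose neither endpoint of a side is interior to a side of a tile lying across it. Then the side is a union of whole sides of such tiles. By independence, it meets a single copy of itself.

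This observation gives the half-turns at $CD$ and $DE$. Hence, with $H$, the tiling contains $H\pm(C-E)$. We may assume $|EA|>|BC|$. Then $B$ is interior to a side of $H+(C-E)$. So a third tile has its angle $A$ at $B$, with its side $AB$ or $AE$ along the ray $BA$. If this side were $AE$, the observation would apply to it and give $|AE|=|AB|$. So it is $AB$, which gives the last half-turn. ∎

In the pentagon and hexagon tilings, each tile has six neighbours and meets each along a segment. Two are translates and four are half-turn images. (The fourth centre of the pentagon is interior to its longer parallel side.) These tilings are layered, with two crossing rows, and satisfy (F) and (U). So §2 applies to them.

For the quadrilateral, let $p_1,\dots,p_4$ be the side midpoints in counterclockwise order, and use the same parameters $z$. Here $I=\{1,2,3,4\}$ and $V=\{\pm u,\pm(a-b)\}$, since the diagonals are $2u$ and $2(a-b)$. If $\lambda_i$ is the length of side $i$, then $\lambda_in_i$ is $-J$ times the side vector. Hence (2) holds with these positive $\lambda_i$ and with $\lambda_0=0$.

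## 4. The cell inequality

We treat two settings together. In each, bodies $K_j$ converge to a body $K_*$ packed by $\Gamma$.

- **Local setting.** $K_j=K_*$, the packing $\Gamma$ satisfies the hypotheses of Theorem 1 and is not a tiling, and $\mu_j=\mu$.
- **Global setting.** $K_*=H$ is a generic tile, $K_j$ is an $\eta_j$-deformation with $\eta_j\to0$, and $\mu_j=|K_j|/\delta_{DL}(K_j)$.

In both settings, $F(z)\ge\mu_j$ whenever $z$ is near $z^*$ and packs $K_j$.

Put the origin in $\operatorname{int}K_*$, strictly between the two rows. Let $Q$ be the quadrilateral with vertices $0,2b,2u,2a$, taken at $z^*$. Number its sides $1,2,3,4$ as $[0,2a]$, $[2u,2a]$, $[2u,2b]$, $[0,2b]$. The half-turns about their midpoints generate $\Gamma$, so the *cells* $gQ$, $g\in\Gamma$, tile the plane.

An *$\varepsilon$-cell* consists, up to a common isometry, of four nonoverlapping bodies
$$K_j,\qquad 2u+R_\alpha K_j,\qquad 2a-R_\beta K_j,\qquad 2b-R_\gamma K_j,$$
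where $|z-z^*|,|\alpha|,|\beta|,|\gamma|<\varepsilon$. Its quadrilateral $0,2b,2u,2a$ has area $F(z)$. The *twists* of its sides are
$$\omega_1=\beta,\quad\omega_2=\beta-\alpha,\quad\omega_3=\gamma-\alpha,\quad\omega_4=\gamma.$$

The half-turn between two adjacent cells exchanges the ends of their common side. So in a perturbed packing, **adjacent cells give their common side the same number and opposite twists.**

**Proposition 4.** After passing to a subsequence, there are $\varepsilon>0$ and constants $k_1,\dots,k_4$, independent of $j$, such that every $\varepsilon$-cell satisfies
$$F(z)\ge\mu_j+\sum_{i=1}^4k_i\omega_i.\tag{3}$$

*Proof.* The symbol $o(1)$ refers to $\varepsilon\to0$ and $j\to\infty$, uniformly over cells. Put $\Theta=\sum_{i\in I}|\omega_i|$. Any three twists determine $\alpha,\beta,\gamma$ linearly, so these angles are $O(\Theta)$.

*Step 1: half-turn contacts.* Let $i\in I$. Near $p_i$, the boundary of $K_j$ is a segment with outer unit normal $n=n_i+o(1)$. Let $f_i(z)$ now denote the signed distance of $p_i(z)$ from its line, and put $q=p_i(z)-f_in$. For some fixed $l>0$, both points $q\pm lJn$ lie in $K_j$.

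Up to translation, the bodies at the ends of side $i$ are $R_\theta K_j$ and $2p_i(z)-R_{\theta'}K_j$, where $\theta'-\theta=\omega_i$. They have a separating line. Its unit normal is $\nu=n_i+o(1)$, because the limiting pair has only one separating line. For both choices of sign,
$$\begin{aligned}
0&\le\nu\cdot\big(2p_i(z)-R_{\theta'}(q\mp lJn)-R_\theta(q\pm lJn)\big)\\
&=\nu\cdot\big(2f_in-(\theta+\theta')Jq\mp l\omega_in\big)+O(\Theta^2).
\end{aligned}$$
Therefore
$$2f_i(z)\ge(\theta+\theta')\,n_i\cdot Jp_i+l|\omega_i|-o(1)\Theta.\tag{4}$$

Steps 2–4 exclude the quadrilateral tile, which is treated in Step 5.

*Step 2: the translation contact.* Put $f_0(z)=\|2u\|_{K_j}-1$ and $v=u/(1+f_0)$. Then $K_j$ touches $K_j+2v$. We claim that, along a subsequence, their intersection contains a point $q=p_0+o(1)$, where $p_0$ is fixed.

The intersection lies within $o(1)$ of $S=K_*\cap(K_*+2u^*)$, where $u^*$ is the value of $u$ at $z^*$. This proves the claim if $S$ is a point.

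Otherwise regard $S$ as a vertical segment. The horizontal gap between $K_j$ and $K_j+2v$ is a convex function of height with minimum zero. It is affine over the heights of $S$, apart from $o(1)$ at each end, and its slope there does not depend on $v$. If the slope is zero, the gap vanishes on this whole interval. If not, its zeros lie at or beyond the narrower end. Pass to a subsequence on which the sign of the slope is constant. Then one endpoint of $S$ serves as $p_0$.

By (U), the bodies $K_j$ and $2u+R_\alpha K_j$ have a separating normal $\nu=m+o(1)$. Since $q$ and $q-2v$ lie in $K_j$,
$$0\le\nu\cdot\big(2u+R_\alpha(q-2v)-q\big)=2f_0\,\nu\cdot v+\alpha\,\nu\cdot J(q-2v)+O(\alpha^2).$$
Using $m\cdot u^*=1$, we obtain
$$2f_0(z)\ge-\alpha\,m\cdot J(p_0-2u^*)-o(1)\Theta.\tag{5}$$

*Step 3: comparison with a double lattice.* Let $f=(f_i)_{i\in I\cup\{0\}}$. Let $G$ be the derivative at $z^*$ of the corresponding map for $K_*$. By (U), the subgradients of $f_0$ near $z^*$ are $m+o(1)$. So $f-G$ has Lipschitz constant $o(1)$ near $z^*$.

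The values of $f$ lie in the image of $G$. In the global setting $G$ is onto, because both rows are crossing. In the local setting the $f_i$, $i\in I$, are affine and vanish at $z^*$, and stretching shows that the image contains the $f_0$-axis.

Let $G^+$ be a linear right inverse of $G$ on its image. Each step of the iteration $z\mapsto z-G^+f(z)$ at least halves $|f|$. The iteration converges to a point $z'$ with $f(z')=0$ and $|z-z'|=O(|f(z)|)$. This $z'$ packs $K_j$, so $F(z')\ge\mu_j$. By (2),
$$F(z)-F(z')=\lambda\cdot G(z-z')+o(1)|z-z'|=\lambda\cdot f(z)+o(1)|f(z)|.$$
Thus
$$F(z)\ge\mu_j+\sum_i\big(\lambda_if_i(z)-o(1)|f_i(z)|\big).\tag{6}$$

*Step 4: conclusion.* Take the positive multipliers of Lemma 2. Each summand of (6) is then increasing in $f_i$, so we may substitute (4) and (5). This gives
$$F(z)\ge\mu_j+\ell(\alpha,\beta,\gamma)+\frac l2\sum_{i\in I}\lambda_i|\omega_i|-o(1)\Theta,$$
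where $\ell$ is a fixed linear form. The sum dominates the error term, and $\ell$ is a linear form in the twists. This proves (3).

*Step 5: the quadrilateral tile.* Use only the four independent affine functions $f=(f_1,\dots,f_4)$. Choose $z'$ with $f(z')=0$ and $|z-z'|=O(|f(z)|)$.

If $\|w\|_{K_j}=1-s<1$, then $K_j\cap(K_j+w)$ contains a translate of $sK_j$. Bodies at opposite corners of the cell do not overlap, and they differ from translates by rotations $O(\Theta)$. So at $z'$ the norms of $2u$ and $2(a-b)$ are at least $1-O(\Theta+|f(z)|)$. If both norms are at least $1$, then $z'$ packs $K_j$.

Otherwise, by symmetry, suppose $\|2u\|_{K_j}<1$ at $z'$. Stretch $u$, keeping $f=0$, until this norm is $1$. This moves $z'$ by $O(\Theta+|f(z)|)$. The length of chords of $K_j$ parallel to $u$ is now a concave function with maximum $2|u|$ and value $|u|$ on both rows. So the width of $K_j$ perpendicular to $u$ is at most twice the row spacing. Hence $\|2(a-b)\|_{K_j}\ge1$, and the new $z'$ packs $K_j$.

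Since (2) holds with $\lambda_0=0$, we obtain (6) with an additional error $o(1)\Theta$. Step 4 now applies, using only (4). ∎

## 5. Proof of Theorem 1

Tilings need no proof, so we work in the local setting. Let $\{\xi_g\}$ be a packing satisfying (1), with $R$ large and $\varepsilon$ small.

Divide each cell $gQ$ into two triangles by the diagonal $g[0,2u]$. Extend $g(0)\mapsto\xi_g(0)$ affinely over the triangles. On every disc of some fixed radius, this map differs from an isometry by a map with Lipschitz constant $O(\varepsilon)$. It is therefore uniformly locally bi-Lipschitz, hence a covering of the plane, hence a homeomorphism. So the perturbed cells tile the plane.

Sum (3) over the $N_t$ cells with $|\xi_g(0)|\le t$. The twists cancel on shared sides. The remaining sides lie within bounded distance of the circle of radius $t$, so there are $O(t)$ of them. Hence
$$\pi(t+O(1))^2\ge\mu N_t-O(t).$$
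The upper density is at most $|K|/\mu$. ∎

When $|I|=4$, as in the Corollary, $\Gamma$ is also saturated. The bodies cover the sides of the cells, so an extra body would lie in one cell. The four contact centres and a chord $2u$ span a subset of $K$ of area at least $3\mu/4$. The uncovered area of a cell is thus $\mu-|K|<|K|$.

## 6. Proof of Theorem 2

Suppose the theorem fails for a generic $H$. Take counterexamples $K_j$ as in the global setting, and pass to the subsequence of Proposition 4. Since $K_j\subset(1+o(1))H$,
$$0\le e_j:=\mu_j-|K_j|\longrightarrow0.$$

Periodic packings approximate $\delta(K_j)$: repeat a large, densely packed square. So consider any periodic packing of $K_j$, with $N$ members per period. Let $W$ be Lebesgue measure on its uncovered set. Sums and integrals below are over one period. It suffices to prove, for all large $j$, that
$$\int dW\ge e_jN,\tag{7}$$
because the area of a period is then at least $\mu_jN$.

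### Good members

Fix $R=100\operatorname{diam}H$ and a small $\varepsilon'>0$. Call a member $\xi$ *good* if, for each $g\in\Gamma$ with $|g(0)|\le R$, some member $\xi'$ satisfies $\|\xi^{-1}\xi'-g\|<\varepsilon'$. Otherwise call it *bad*.

For small $\varepsilon'$ and large $j$, these members $\xi'$ are unique and leave no room for another body within distance $R/2$ of $\xi(0)$. Near a good member, the packing is thus a small perturbation of a fixed finite patch of the tiling. In particular, each good $\xi$ has a cell $Q_\xi$ satisfying (3), and the cells of distinct good members do not overlap.

In the tiling, each side of $Q$ lies in the interior of the union of the two tiles at its ends. So $Q$ meets only its four corner tiles, and meets each in a sector. These properties persist for $Q_\xi$.

Move the four sectors of $Q_\xi$ back into $K_j$. Suppose the ends of side $i$ have relative position $x\mapsto y-R_{\omega_i}x$. Seen from these two bodies, the side points in the directions $y$ and $R_{-\omega_i}y$. So the sectors partition $K_j$, except for an overlap or gap of angle $|\omega_i|$ for each side. Their total area is $|K_j|+\sum\sigma_i$, with $\sigma_i=O(|\omega_i|)$. The adjacent cell uses the sectors on the other sides of the same two rays, so its $\sigma_i$ has the opposite sign.

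Put $\Phi_i=k_i\omega_i-\sigma_i$. Then (3) gives
$$W(Q_\xi)\ge e_j+\sum_i\Phi_i(\xi),\tag{8}$$
and adjacent good cells have opposite values of $\Phi_i$ on their common side.

Near the midpoint of side $i$, two straight boundary segments face each other at angle $|\omega_i|$. Their lengths are bounded below, and no other body comes between them. They leave uncovered an area at least a constant times $|\omega_i|$. Writing $D(x,r)$ for a disc, we get
$$|\Phi_i(\xi)|\le C\,W(D(\xi(0),R)).\tag{9}$$
Here and below, constants do not depend on $j$ or on the packing.

### Bad members

There are $R',c>0$ such that, for all large $j$, every bad member of every packing of $K_j$ satisfies
$$W(D(\xi(0),R'))\ge c.\tag{10}$$

Otherwise there are packings of bodies converging to $H$ in which the identity is bad and the uncovered area of every fixed disc tends to zero. A subsequence converges locally to a tiling by $H$ containing the identity. By Lemma 3 this tiling is $\Gamma$. The identity is then eventually good, a contradiction.

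### Combining the estimates

Let $d(x)$ be the distance from $x$ to the nearest point $\xi(0)$ with $\xi$ bad. For $M\ge R$, put
$$\psi(x)=\min\{1,\exp((R-d(x))/M)\},\qquad\psi_\xi=\psi(\xi(0)).$$
If there are no bad members, put $\psi=0$. Then
$$|\psi(x)-\psi(y)|\le\frac{2R}M\psi(y)\qquad(|x-y|\le R).\tag{11}$$

Multiply (8) by $1-\psi_\xi$ and sum. This weight vanishes unless $\xi$ and the owners of its four adjacent cells are all good. So the terms $\Phi_i$ occur in opposite pairs, weighted by differences of $\psi$.

By (9), (11) and the bounded overlap of the discs $D(\xi(0),R)$, these terms total at most $(C/M)\int\psi\,dW$ in absolute value. Replacing $\psi_\xi$ by $\psi(x)$ inside $Q_\xi$ causes an error of the same form. Since the cells do not overlap,
$$\int(1-\psi)\,dW\ge e_j\Big(N-\sum_\xi\psi_\xi\Big)-\frac CM\int\psi\,dW,$$
with $C$ independent of $M$. Fix $M\ge\max(R,2C)$. Then
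$$\int dW\ge e_jN+\frac12\int\psi\,dW-e_j\sum_\xi\psi_\xi.$$

Let $N_b$ be the number of bad members per period. The points $\xi(0)$ are uniformly separated and $\psi$ decays exponentially, so $\sum\psi_\xi\le C_1N_b$. By (10) and bounded overlap, $\int\psi\,dW\ge c_1N_b$ for some $c_1>0$. For large $j$ we have $e_jC_1\le c_1/2$, which proves (7). This contradicts the choice of $K_j$.

Finally, for any $n\ge5$, cut a corner of a generic quadrilateral very slightly to obtain a convex $n$-gon. All nearby $n$-gons are $\eta$-deformations of the quadrilateral. ∎

## 7. Proof of Theorem 3

**Lemma 5.** Let $B\subset H$ be convex bodies. Suppose $\Gamma$ is the unique densest double-lattice packing of $H$, and is isolated and locally densest for $B$. Then $\Gamma$ is the unique densest double-lattice packing of every convex $K$ with $B\subset K\subset H$ that is sufficiently close to $H$.

*Proof.* Let such bodies $K_j$ tend to $H$, and let $\Gamma_j$ be densest for $K_j$. Their mean areas are at most that of $\Gamma$. By Mahler's compactness theorem, every subsequence has a limit point. Each limit point packs $H$, and so equals $\Gamma$. Since $\Gamma_j$ packs $B$, isolation gives $\Gamma_j=\Gamma$ for large $j$. ∎

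Both examples use the homomorphism $\chi:\Gamma\to\{\pm1\}$ defined by
$$\chi(r_p)=(-1)^k\qquad\text{for }p=b+ku+k'(a-b).$$
It is $+1$ on the half-turns at $p_1,p_4$. It is $-1$ on those at $p_2,p_3$ and on translation by $2u$.

Let $g_z$ be the element corresponding to $g\in\Gamma$ in the double lattice with parameter $z$, and put
$$\Xi(z,\theta)=\{g_zR_{\chi(g)\theta}:g\in\Gamma\}.$$
This arrangement has four bodies per period and mean area $F(z)$. For any given $R,\varepsilon$, it satisfies (1) when $(z,\theta)$ is near $(z^*,0)$. To show that it is a packing, we need only check the five kinds of contact, for both signs of $\chi(g)$.

### The decagon

Start with the pentagon with vertices
$$(-2,-2),\ (1,-2),\ (2,-1),\ (2,2),\ (-2,2).$$
Taking the vertical sides as the parallel pair, its tiling has $u=(2,\tfrac12)$ and
$$p_1=(0,2),\quad p_2=(-2,\tfrac32),\quad p_3=(-\tfrac12,-2),\quad p_4=(\tfrac32,-\tfrac32).$$

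Let $H$ be a nearby generic pentagon with two vertical sides. Put the origin where the normal lines at $p_1$ and $p_4$ meet. Let $n_0=(1,0)$, and choose $p_0$ near $(2,\frac12)$, interior to the right side, with $p_0-u$ horizontal. Then
$$p_1=|p_1|n_1,\qquad p_4=|p_4|n_4,\qquad n_0\cdot J(p_0-u)=0.\tag{12}$$
Call $p_0,\ p_0-2u,\ p_1,\dots,p_4$ the *marked points*.

**Making $p_1$ a vertex.** For small $\kappa>0$, put $n^\pm=n_1\pm\kappa Jn_1$, and consider the hexagon
$$H_\kappa=\{x\in H:n^\pm\cdot(x-p_1)\le0\text{ for both signs}\}.$$
We claim that $\Gamma$ is isolated and locally densest for every convex $B\subset H_\kappa$ that agrees with $H_\kappa$ near the marked points.

The functions $f_0,\dots,f_4$ for $H$ are affine near $z^*$ and have independent gradients. So their common zero set is locally a line $Z$. By Lemma 3, $F|_Z$ has a strict local minimum at $z^*$. The point $a$ is constant on $Z$. Indeed, $n_2=-n_0$, so $f_0=f_2=0$ fixes $n_0\cdot a$, while $f_1=0$ fixes $n_1\cdot a$.

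A nearby double-lattice packing of $B$ satisfies $f_i\ge0$ for $i\ne1$, and at least one of the inequalities $n^\pm\cdot(a-p_1)\ge0$. For small $\kappa$, each of these two systems has independent gradients and zero set $Z$. Since $\nabla F(z^*)\perp Z$, it is a combination of the gradients of either system. The coefficients tend to the positive $\lambda_i$ as $\kappa\to0$, so they are positive.

Consequently, if $z'$ is the orthogonal projection of a nearby feasible $z$ onto $Z$, then $F(z)\ge F(z')+c|z-z'|$ for some $c>0$. This proves the claim.

Apply Lemma 5 with $B=H_{\kappa_0}$ for a small $\kappa_0$. We can then fix $\kappa\in(0,\kappa_0)$ such that $\Gamma$ is the unique densest double-lattice packing of $H_\kappa$.

**Shortening three contacts.** Let $l>0$ be small. Cut four thin triangles from $H_\kappa$ so that

- the right side ends at distance $l$ above and below $p_0$;
- the left side ends at distance $l$ above $p_2$;
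- the side through $p_3$ ends at distance $l$ on one side of $p_3$.

The result is a convex decagon $K$. For fixed $l$, the triangles can be arbitrarily thin. Apply Lemma 5 to $H_\kappa$, with $B$ the convex hull of small fixed neighbourhoods in $H_\kappa$ of the marked points. For thin enough triangles, $\Gamma$ is the unique densest double-lattice packing of $K$. The contact sets at $p_0,p_2,p_3$ now lie within distance $l$ of these points.

**A denser packing.** The $\nabla f_i$ are independent and $\lambda_1>0$. So there is $w\in\mathbb R^6$ with
$$\nabla F\cdot w<0,\qquad\nabla f_i\cdot w>0\quad(i\ne1).$$
Consider $\Xi(z^*+tw,Mt)$ for small $t>0$.

We use an elementary criterion. Let two touching convex bodies move rigidly and smoothly, and let $n$ be a separating normal pointing towards the second. If the velocity of the second relative to the first has positive $n$-component throughout the contact set, the bodies are disjoint for small $t>0$. To see this, suppose points $x_t,y_t$ of the two original bodies have the same image at times $t\to0$. They accumulate at a contact point, and first-order expansion gives $n\cdot(y_t-x_t)<0$. This contradicts separation.

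Let $s=\chi(g)$, and let dots denote derivatives along $w$. In the frame of $g_z$, the relative velocity of a neighbour at a contact point $x$ is:

| Contact | Relative velocity |
|---|---|
| $i=1,4$ | $2\dot p_i-2sMJp_i$ |
| $i=2,3$ | $2\dot p_i-2sMJ(x-p_i)$ |
| $i=0$ | $2\dot u-2sMJ(x-u)$ |

We evaluate the normal components using (12).

- For $i=4$ it is $2n_4\cdot\dot p_4>0$.
- For $i=1$, use the separating normal $n=n_1-s\kappa Jn_1$. The component is $2n\cdot\dot p_1+2M\kappa|p_1|$. Fix $M$ so large that this is positive for both values of $s$.
- For $i=0,2,3$ it is a positive constant plus $O(Ml)$.

Neither $w$ nor $M$ depends on $l$, so we may choose $l$ small enough that all the components are positive. Then $\Xi(z^*+tw,Mt)$ packs $K$ for small $t>0$, and its mean area is less than $F(z^*)$. By the Corollary, this example is of type II.

### The smooth body

Let $H$ be the hexagon with vertices $(\pm7,\pm4)$ and $(1,\pm8)$. They lie on a circle about the origin. It tiles under the double lattice $\Gamma$ with
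$$u=(7,0),\qquad a=(4,6),\qquad b=(4,-6).$$

This is its only double-lattice tiling. A slanted side is parallel to no other side, so in such a tiling it is covered by its own half-turn images. Two of these cannot abut: their tiles would differ by the side vector and would overlap, because all angles of $H$ are obtuse. So the midpoint of each slanted side is a centre.

Inscribe in $H$ a smooth body $B$ of positive curvature that agrees

- near each of $p_1,\dots,p_4$ with a disc centred at the origin;
- near $(7,0)$ with the disc of radius $1$ centred at $(6,0)$;
- near $(-7,0)$ with the disc of radius $15$ centred at $(8,0)$.

Near $z^*$, the conditions for packing $B$ are
$$|p_i(z)|\ge|p_i|\quad(i=1,\dots,4),\qquad|2u+(2,0)|\ge16.$$
The last implies $|u|\ge7$, with equality only at $u=(7,0)$.

Now $F$ is four times the total area of the triangles $(0,u,a)$ and $(0,b,u)$. Their side lengths are $|u|$ and the $|p_i(z)|$. Both triangles are acute, so their areas increase strictly with each side length. Hence $\Gamma$ is isolated and locally densest for $B$.

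Choose a smooth body $K$ of positive curvature, close to $H$, with $B\subset K\subset H$, that agrees with $B$ near the six contact points. For instance, take a regularized maximum of the support functions of $B$ and of a smooth, positively curved body in $\operatorname{int}H$ close to $H$. By Lemma 5, $\Gamma$ is the unique densest double-lattice packing of $K$.

For small $\theta$, put
$$d_\theta=\sqrt{256-196\sin^2\theta}-2\cos\theta=14-\tfrac{41}8\theta^2+O(\theta^4).$$
Define $z_\theta$ near $z^*$ by $2u=(d_\theta,0)$ and $|p_i(z_\theta)|=|p_i|$ for $i=1,\dots,4$.

In $\Xi(z_\theta,\theta)$, the four half-turn contacts remain tangencies, since their arcs are centred at the centres of rotation. At a translation contact, the centres of the two arcs differ by $(d_\theta+2\cos\theta,\ \pm14\sin\theta)$. This vector has length $16$, the sum of the radii, so these arcs are tangent too.

Thus $\Xi(z_\theta,\theta)$ packs $K$. For small $\theta\ne0$, both acute triangles have one side shortened and the other two unchanged. Hence $F(z_\theta)<F(z^*)$. ∎
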